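\documentclass[reprint,amsmath,amssymb,aps,prapplied,floatfix]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Soff}{S_\text{off}}
\newcommand{\Son}{S_\text{on}}
\newcommand{\Sth}{S_\text{th}}
\newcommand{\Smix}{S_\text{mix}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Temporally filtered quantum sensing beyond the ground-state limit\\ by excited-state spin mixing of the nitrogen-vacancy center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nitrogen-vacancy (NV) centers in fluorescent nanodiamonds can be identified on bright substrates by their spin resonance, and time-gating was recently shown to make this measurement $16\times$ faster. In this work, we derive the limit of that approach over all photon weightings and weak laser waveforms, and show analytically that it is exceeded when the spin is also mixed in the optically excited state. At unchanged laser power and gate, and for any spin-independent background, complete mixing shortens the measurement by a further factor of at least $(1+\kappa/P)^2$. Here $P$ is the optical spin polarization, and $\kappa\approx0.2$ for nanodiamonds. In a model of nanodiamonds on nitrocellulose that reproduces the speedup of $16\times$, we obtain $30\times$ at a mixing rate of $20\,\mu\text{s}^{-1}$ and $42\times$ for complete mixing, whereas the conventional protocol stays below $26\times$ even with the background removed. The advantage grows without bound at low laser intensity. We also prove that mixing is optimal among all steady-state spin controls in the limits of weak polarization and of strong short-lived background. All results are theoretical predictions.
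\end{abstract}

\maketitle

\section{Introduction}

The fluorescence of the nitrogen-vacancy (NV) center in diamond depends on its electron spin and can therefore be modulated with microwaves (MW) \cite{Doherty2013}. This optically detected magnetic resonance (ODMR) distinguishes fluorescent nanodiamonds (FNDs) from other emitters, which has made them highly sensitive labels for in vitro diagnostics (IVD) \cite{Miller2020}.

Modulation removes the mean of the background fluorescence, but not its shot noise. A short-lived background can be rejected by counting only photons that arrive late after a laser pulse \cite{Faklaris2008,Hui2014}. B\"ohm \textit{et al.} combined such a gate with continuous-wave ODMR (CW-ODMR) \cite{Boehm2025}. For FNDs on nitrocellulose (NC) they raised the signal-to-noise ratio (SNR) by a factor of 4, corresponding to a speedup of 16, and proposed photon weighting as the next step. In pulsed NV readout, improvements have been obtained by maximum-likelihood weights (7\% in SNR) \cite{Gupta2016}, learned weights \cite{Qian2021}, and shaped laser pulses \cite{Lin2022}. All these methods drive the spin in the ground state (GS), so their signal is limited by the optical spin polarization.

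The spin can also be driven in the excited state (ES), near $1.42\,$GHz \cite{Fuchs2008,Neumann2009}, and Neumann \textit{et al.} showed that this changes the fluorescence decay \cite{Neumann2009}. The underlying transfer between sublevels of different lifetime goes back to MW-induced delayed phosphorescence \cite{Schmidt1969}. For molecular spins, it was recently pointed out that ES-ODMR needs neither GS polarization nor intense light \cite{Molecule2026}. Static off-axis magnetic fields partially mix both NV triplets \cite{Tetienne2012}. They are used to modulate FND labels \cite{Hui2021} and can give more contrast than ODMR under weak illumination \cite{Tyler2026}. These mechanisms are thus established. To our knowledge, however, it has not been determined how far they can surpass an optimally filtered GS measurement, or what the best possible spin control can achieve.

Below, we first derive the ceiling of temporal filtering with GS driving. We then show that simultaneous GS and ES driving exceeds it by an explicit factor, and bound what any other spin control could add. Finally, we evaluate the result for the two systems of Ref.~\cite{Boehm2025} and discuss the required MW field.

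\section{Theory of excited-state mixing for time-gated readout}

\subsection{Spin-Dependent Decay and Polarization}

We use the standard seven-level model \cite{Robledo2011,Tetienne2012}. Excitation and radiative decay (rate $\gamma$) are spin independent and spin conserving. The total ES decay rates are $\Gamma_0=1/\tau_0$ for $m_S=0$ and $\Gamma_1=1/\tau_1>\Gamma_0$ for $m_S=\pm1$, and we write
\begin{equation}
\Delta=\Gamma_1-\Gamma_0,\qquad \bar\Gamma=(\Gamma_0+2\Gamma_1)/3 .
\end{equation}
The singlet is entered with probability $q_i=1-\gamma\tau_i$. It has lifetime $\tau_\text{S}$ and decays to $m_S=0$ with probability $\beta$, and to each of $m_S=\pm1$ with probability $\beta'=(1-\beta)/2\le\beta$. The GS spin relaxes to the unpolarized state $\openone/3$ in a time $T_1$.

Laser pulses with repetition rate $f_\text{L}\gg1/T_1$ excite the center with probability $p$, giving the mean excitation rate $r=pf_\text{L}$. Except in Appendix~\ref{app:sat}, we work to leading order in weak excitation ($p\ll1$, $r\tau_\text{S}\ll1$), at arbitrary $\epsilon=1/(rT_1)$.

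Without MW, the population $\mu$ of each $m_S=\pm1$ sublevel obeys the balance
\begin{equation}
\mu q_1=\beta'[q_0+2\mu(q_1-q_0)]+\epsilon(1/3-\mu).
\label{eq:balance}
\end{equation}
With $\lambda=\beta q_1+2\beta'q_0$, the polarization $P=1-3\mu$ is
\begin{equation}
P=\frac{\beta q_1-\beta'q_0}{\lambda+\epsilon}\le rT_1 .
\label{eq:P}
\end{equation}

Let $S(t)$ be the probability that a center is still in the ES a time $t$ after excitation. For an unpolarized spin and for the MW-off state, respectively,
\begin{align}
\Sth&=\tfrac13e^{-\Gamma_0t}+\tfrac23e^{-\Gamma_1t},\\
\Soff&=\Sth+PD,\qquad D=\tfrac23\left(e^{-\Gamma_0t}-e^{-\Gamma_1t}\right).
\end{align}

\subsection{Background Fluorescence and the Ground-State Limit}

Each pulse produces Poissonian counts at the rate $A[S(t)+b(t)]$, where $b\ge0$ is an arbitrary spin-independent background. We record $M$ pulses with the MW off and $M$ with the MW on, and give a photon at delay $t$ the weight $w(t)$. The difference of the weighted counts has
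\begin{equation}
\text{SNR}^2=MA\,\frac{\left[\int w\,(\Soff-\Son)\,dt\right]^2}{\int w^2(\Soff+\Son+2b)\,dt},
\label{eq:SNR}
\end{equation}
with integrals over $t\ge0$. For a gate opening at $\tau_c$, this is the definition $\text{SNR}=(N_0-N_1)/\sqrt{N_0+N_1}$ of Ref.~\cite{Boehm2025}. Overlapping decays are included by continuing $w$ with period $1/f_\text{L}$. The speedup factor $SF$ is $\text{SNR}^2$ divided by its value for ungated CW-ODMR, and the enhancement factor is $EF=\sqrt{SF}$.

Write $d=\Soff-\Son$ and $\Sigma=\Soff+\Son+2b$. The Cauchy--Schwarz inequality gives
\begin{equation}
\text{SNR}^2\le MA\,J[\Son],\qquad J[\Son]=\int\frac{d^2}{\Sigma}\,dt ,
\label{eq:J}
\end{equation}
with equality for well-separated pulses and the familiar matched filter $w=d/\Sigma$ (cf.\ Ref.~\cite{Gupta2016}).

For given spin states, no other laser waveform $u(t)\ge0$ with the same dose $\int u\,dt=MA$ does better. The difference and sum rates are then the convolutions $u*d$ and $u*\Sigma$. At each time, Cauchy--Schwarz gives $(u*d)^2/(u*\Sigma)\le u*(d^2/\Sigma)$, and integration returns Eq.~\eqref{eq:J}.

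A continuous GS drive can at most erase the polarization, so $\Sth\le\Son\le\Soff$ (Appendix~\ref{app:pulsed}). In this range $d^2/\Sigma$ decreases with $\Son$. Hence, for every gate, weighting, repetition rate, and MW power,
\begin{equation}
\text{SNR}_\text{GS}^2\le MA\,J[\Sth].
\label{eq:GSlimit}
\end{equation}
We call this the \textit{ground-state limit}. Unlike the estimate in Eq.~(5) of Ref.~\cite{Boehm2025}, it includes the growth of the spin contrast with delay. Conventional pulsed ODMR with the same on/off evaluation exceeds it by less than 8\% (Appendix~\ref{app:pulsed}).

\subsection{Temporal Filtering with Excited-State Mixing}

Under GS saturation, one third of the excitations still enter the long-lived $m_S=0$ sublevel, and the gate preferentially selects their photons. To remove them, we add an ES drive and switch it on and off together with the saturating GS drive.

Let this drive induce a rate $W$ on both transitions $0\leftrightarrow\pm1$. The ES populations $e_0$ and $e_1$ (summed over $\pm1$) start at $1/3$ and $2/3$ and obey
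\begin{align}
\dot e_0&=-\Gamma_0e_0-W(2e_0-e_1),\nonumber\\
\dot e_1&=-\Gamma_1e_1+W(2e_0-e_1).
\end{align}
Their sum has initial value $1$ and initial slope $-\bar\Gamma$, so that
\begin{align}
S_W&=\frac{(\Lambda_+-\bar\Gamma)e^{-\Lambda_-t}+(\bar\Gamma-\Lambda_-)e^{-\Lambda_+t}}{\Lambda_+-\Lambda_-},
\label{eq:SW}\\
2\Lambda_\pm&=\Gamma_0+\Gamma_1+3W\pm\sqrt{(\Delta-W)^2+8W^2}.\nonumber
\end{align}
For every $W>0$ we have $\Lambda_->\Gamma_0$, i.e., the slowest decay component is eliminated. For $W\gg\Delta$, the curve approaches $\Smix=e^{-\bar\Gamma t}$. With $v=e^{-\Delta t/3}$, the difference signal is then
\begin{align}
\Soff-\Smix&=PD+G,\\
G=\Sth-\Smix&=\tfrac13e^{-\Gamma_0t}(1-v)^2(1+2v).
\end{align}
The term $PD$ is the largest signal of CW-ODMR. The additional term $G$ is positive at all $t>0$ and independent of $P$.

Now take any weight $w\ge0$ in Eq.~\eqref{eq:SNR}. Mixing raises the signal from at most $P\int wD$ to $P\int wD+\int wG$. It also lowers the noise, because $\Smix\le\Sth$. This proves our main result: for the same laser pulses, the same filter, and any background,
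\begin{equation}
\frac{SF_\text{mix}}{SF_\text{GS}}\ge\left(1+\frac{\kappa}{P}\right)^2,\qquad
\kappa=\frac{\int wG\,dt}{\int wD\,dt}.
\label{eq:main}
\end{equation}
At finite drive, $G$ is replaced by $\Sth-S_W$.

The gain persists against the optimally filtered GS measurement. The ratio
\begin{equation}
\frac GD=\frac12-\frac{3v^2}{2(1+v+v^2)}
\end{equation}
increases with $t$ from $0$ to $1/2$. For nondecreasing $w$, Chebyshev's integral inequality with the measure $D\,dt$ therefore gives
\begin{equation}
\kappa\ge\kappa_0=\frac{\int G\,dt}{\int D\,dt}=\frac{\tau_0-\tau_1}{2\tau_0+\tau_1}.
\end{equation}
The matched filter of the GS protocol is $PD/(\Soff+\Sth+2b)$. Multiplying its numerator and denominator by $e^{\Gamma_0t}$ shows that it is nondecreasing for any mixture of background lifetimes up to $\tau_0$. For all such backgrounds,
\begin{equation}
J[\Smix]\ge(1+\kappa_0/P)^2\,J[\Sth].
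\label{eq:beats}
\end{equation}

Two regimes give much larger gains. First, at low intensity $P\propto r$ by Eq.~\eqref{eq:P}. For a laser-induced background, $\text{SNR}^2$ per unit time then scales as $r^3$ at the ground-state limit, but as $r$ with mixing. Second, for a background $b=Be^{-t/\tau_\text{BG}}$ with $\tau_\text{BG}<\tau_0/2$, and for \textit{any} $W>0$,
\begin{equation}
\lim_{B\to\infty}\frac{J[S_W]}{J[\Sth]}=\frac{(1+2P)^{1+\nu}(2+2P)^{1-\nu}}{4P^2},
\label{eq:strongBG}
\end{equation}
where $\nu=\tau_\text{BG}/(\tau_0-\tau_\text{BG})$ (Appendix~\ref{app:BG}). This limit is approached slowly and requires negligible dark counts.

\subsection{Limit for Arbitrary Spin Control}

We finally allow arbitrary Hamiltonians, dephasing, and symmetric transition rates in both triplets, either stationary or repeating with the laser period. This includes magnetic fields and arbitrarily fast, laser-synchronized MW pulses. In Appendix~\ref{app:bounds} we prove that every resulting steady state obeys, at all delays,
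\begin{equation}
(1-P)\,e^{-\bar\Gamma t}+Pe^{-\Gamma_1t}\le S(t)\le\Soff(t).
\label{eq:corridor}
\end{equation}
Two control settings can thus differ by at most $(1-P)G+\frac32PD$. Since $\kappa\le1/2$, complete mixing collects at least the fraction
\begin{equation}
\frac{P+\kappa}{(1-P)\kappa+3P/2}\ge\frac23(1+\kappa)
\label{eq:fraction}
\end{equation}
of the largest possible signal, which is 80\% for $\kappa=0.2$.

For $P\to0$, the two edges of Eq.~\eqref{eq:corridor} become $\Smix$ and $\Soff$. Complete mixing with the matched filter is then optimal over spin controls and weights together. In the limit of Eq.~\eqref{eq:strongBG} it is optimal for every $P$, as it performs as well as extinguishing the NV fluorescence entirely. A strong static field falls short of complete mixing for randomly oriented FNDs, where it recovers about $4/5$ of $G$ (Appendix~\ref{app:field}).

\section{Predicted Performance}

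Unless stated otherwise, we assume well-separated pulses. Each component $e^{-t/\tau}$ then contributes $\tau e^{-\tau_c/\tau}$ to the gated counts, in units of $MA$. If a saturating GS drive gives the ungated, background-free contrast $C$, then
\begin{equation}
P=\frac{hC}{1-C},\qquad h=\frac{\int\Sth\,dt}{\int D\,dt}=\frac{\tau_0+2\tau_1}{2(\tau_0-\tau_1)}.
\label{eq:PfromC}
\end{equation}
Using this value in Eq.~\eqref{eq:main} is conservative. If $C$ was obtained without saturation, the true $P$ is larger, and the signal gain $(P+\kappa)/[C(P+h)]$ increases with $P$ because $h>1/2\ge\kappa$.

\subsection{Model System: NV/SiV Ensemble}

For bulk diamond with a silicon-vacancy (SiV) background, Ref.~\cite{Boehm2025} quotes $\tau_0=12\,$ns and $\tau_1=8\,$ns, and finds $SF\approx4$ at $\tau_c=6\,$ns. These values give $\kappa=0.139$. Complete mixing multiplies $SF$ by at least $1.29$ for any polarization. For the typical contrast $C\le15\%$ quoted there, the factor is at least $1.50$, so $SF\gtrsim6$.

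\subsection{Application Example: FNDs on Nitrocellulose}

For FNDs we take $\tau_0=23\,$ns and $\tau_1=13\,$ns \cite{Neumann2009,Boehm2025}. The gate $\tau_c=16.6\,$ns of Ref.~\cite{Boehm2025} gives $\kappa=0.207$ (or $0.190$ for a pulse period of $50\,$ns). Without any assumption on the shape or strength of the background, Eq.~\eqref{eq:main} yields a factor of at least $1.45$ for any polarization, and $2.18$ for $C\le15\%$. The latter raises a speedup of 16 to about 35 or more.

To include the noise reduction, we now specify the background, again using only values quoted in Ref.~\cite{Boehm2025}. The contrast $C=15\%$ gives $P=0.432$, and ungated NV counts of $19.216\,$ns (off) and $16.333\,$ns (on). The contrast of $1.2\%$ observed on NC fixes $\int b\,dt=221.0\,$ns, and we use $\tau_\text{BG}=4\,$ns. The ungated reference is then $\text{SNR}^2/MA=0.01740\,$ns.

\begin{table}[t]
\caption{Predictions for FNDs on NC with a plain gate at $\tau_c=25\,$ns, from Eqs.~\eqref{eq:SNR} and \eqref{eq:SW}. In all rows, the gated MW-off and background counts are $5.540\,$ns and $0.427\,$ns.}
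\label{tab:FND}
\begin{ruledtabular}
\begin{tabular}{lccc}
MW-on setting & NV counts (ns) & $EF$ & $SF$\\
\hline
GS saturation only & 3.852 & 4.0 & 16.0\\
GS + ES, $W=10\,\mu\text{s}^{-1}$ & 3.466 & 5.0 & 25.1\\
GS + ES, $W=20\,\mu\text{s}^{-1}$ & 3.299 & 5.5 & 29.8\\
GS + ES, $W=50\,\mu\text{s}^{-1}$ & 3.115 & 6.0 & 35.6\\
Complete mixing & 2.936 & 6.5 & 41.8\\
\hline
Bound from Eq.~\eqref{eq:corridor} & 2.488 & 7.8 & 60.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

In this model, the conventional protocol is best near $\tau_c=25\,$ns, where $SF=16.0$. The close agreement with experiment is partly fortuitous, since the inputs are typical values and the measured optimal gate is earlier. As Table~\ref{tab:FND} shows, ES mixing raises the speedup to $41.8$ with the gate unchanged.

No improvement of the filter can match this. Set $b=0$, $x=e^{-\Delta t}$, and $a=(2+2P)/3$. Then $\Sigma=e^{-\Gamma_0t}[a(1-x)+2x]$, and convexity gives $1/[a(1-x)+2x]\le(1-x)/a+x/2$. Therefore
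\begin{equation}
J[\Sth]\le\frac{4P^2}{9}\left[\frac{I_3}{a}+\frac{I_2-I_3}{2}\right]=0.444\,\text{ns},
\end{equation}
where $I_k=\int e^{-\Gamma_0t}(1-x)^kdt$, so $I_2=6.061\,$ns and $I_3=4.228\,$ns. Even with optimal weights and \textit{no background at all}, CW-ODMR thus has $SF<25.6$, and the pulsed protocols of Appendix~\ref{app:pulsed} have $SF<27.4$. A plain gate with $W=20\,\mu\text{s}^{-1}$ exceeds both in the full background.

The advantage is largest when a wide area is weakly illuminated. With an absorption cross section of $3.1\times10^{-17}\,\text{cm}^2$ at $532\,$nm \cite{Wee2007}, an intensity of $1\,\text{W/cm}^2$ gives $r\approx83\,\text{s}^{-1}$. For FNDs with $T_1=100\,\mu$s, Eq.~\eqref{eq:P} gives $P<0.1$ at $10\,\text{W/cm}^2$ and $P<0.01$ at $1\,\text{W/cm}^2$. At $\tau_c=25\,$ns ($\kappa=0.235$), complete mixing is then more than 11 and 500 times faster than gated CW-ODMR, respectively.

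\subsection{Hardware Requirements}

The optics and the real-time gate of Ref.~\cite{Boehm2025} can be kept. The cost lies in the second MW field. The ES lines are about $100\,$MHz wide, and strain can displace them by several hundred MHz, particularly in nanodiamonds \cite{Fuchs2008,Neumann2009}. An ensemble therefore needs a broadband drive.

For a flat spectrum of width $\Delta f$ and an rms Rabi frequency $f_\text{R}$ per transition, the golden rule gives $W=\pi^2f_\text{R}^2/\Delta f$. The rate $W=20\,\mu\text{s}^{-1}$ requires $f_\text{R}\approx20\,$MHz for $\Delta f=200\,$MHz, and $45\,$MHz for $\Delta f=1\,$GHz. A Rabi frequency of $200\,$MHz has been reached for a nanodiamond next to a strip line \cite{Neumann2009}, but covering a whole test line without heating it will be demanding.

Table~\ref{tab:FND} assumes equal rates on both transitions, whereas real rates vary with orientation and strain. An imperfect ES drive is never harmful within the model: with the GS saturated, Eq.~\eqref{eq:unpol} gives $\Smix\le S\le\Sth$ for any strength, detuning, or polarization.

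\section{Conclusion and outlook}

We have derived the limit of temporally filtered ODMR with ground-state driving, and shown that excited-state mixing exceeds it by at least the factor in Eq.~\eqref{eq:beats}. For FNDs on NC, the predicted SNR enhancement rises from 4 to 6.5, and the speedup from 16 to 42. The signal is at least 80\% of what any steady-state spin control can deliver with the same gate, and the protocol becomes optimal for weak polarization or strong short-lived background.

These predictions await an experimental test. The gain concerns the detection of NV labels and does not carry over to magnetometry, which relies on the narrow GS resonance. The quantitative bounds assume weak excitation and neglect charge conversion and intrinsic ES spin flips. A direct test would be to record the decay under GS saturation while increasing the ES drive. For the FND lifetimes used here, its slowest time constant should fall from $23\,$ns toward $1/\bar\Gamma=15.2\,$ns. How much of the remaining gap in Table~\ref{tab:FND} can be closed by laser-synchronized pulses is an open question.

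\appendix

\section{Bounds on the Decay Curve}
\label{app:bounds}

All allowed controls act on each triplet as unital channels, i.e., they preserve the identity. Any loss of spin coherence during optical transitions is of the same type. By Uhlmann's theorem, the output spectrum of a unital channel is majorized by the input spectrum \cite{Watrous2018}. For a positive matrix, such a channel therefore cannot raise the largest eigenvalue, lower the smallest eigenvalue, or lower the determinant.

\textit{Excited state.} Let $\sigma(t)$ be the ES density matrix, so that $S=\tr\sigma$, and set $\tilde\sigma=e^{\Gamma_1t}\sigma$. Its evolution is a limit of unital steps alternating with steps $\tilde\sigma\to K\tilde\sigma K$, where $K=\exp(\Delta\,dt\,|0\rangle\langle0|/2)$. A step of the second kind multiplies the determinant by $e^{\Delta dt}$. It raises the largest eigenvalue by at most this factor and does not lower the smallest.

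For $\sigma(0)=\openone/3$ we obtain $\det\tilde\sigma\ge e^{\Delta t}/27$, and hence $\tr\tilde\sigma\ge e^{\Delta t/3}$ by the inequality of arithmetic and geometric means. Furthermore, $d\tr\tilde\sigma/dt=\Delta\langle0|\tilde\sigma|0\rangle\le\Delta e^{\Delta t}/3$, so $\tr\tilde\sigma\le(2+e^{\Delta t})/3$. Together,
\begin{equation}
e^{-\bar\Gamma t}\le S\le\Sth\qquad\text{for }\sigma(0)=\openone/3 .
\label{eq:unpol}
\end{equation}

An initial state with smallest eigenvalue $\mu$ is a mixture of $\openone/3$, with weight $3\mu$, and another state. The decay of any state lies between $e^{-\Gamma_1t}$ and $e^{-\Gamma_0t}$. By linearity,
\begin{align}
S&\ge3\mu\,e^{-\bar\Gamma t}+(1-3\mu)e^{-\Gamma_1t},\label{eq:low}\\
S&\le3\mu\,\Sth+(1-3\mu)e^{-\Gamma_0t}.\label{eq:up}
\end{align}
By Eq.~\eqref{eq:up}, the probability $q=1-\gamma\int S\,dt$ of entering the singlet satisfies $q\ge q_0+2\mu(q_1-q_0)$. In addition, the smallest eigenvalue of $\sigma(t)$ is at least $\mu e^{-\Gamma_1t}$.

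\textit{Ground state.} We follow the smallest eigenvalue of the GS density matrix through one laser period in the steady state, to first order in $p$. The control cannot lower it, and adding a matrix raises it by at least the smallest eigenvalue of that matrix. The laser pulse removes $p\mu$. Radiative decay, summed over all earlier pulses, returns at least $p\mu\gamma\tau_1=p\mu(1-q_1)$. The singlet returns at least $pq\beta'$, and spin relaxation adds $p\epsilon(1/3-\mu)$. As the net change vanishes,
\begin{equation}
\mu q_1\ge\beta'[q_0+2\mu(q_1-q_0)]+\epsilon(1/3-\mu).
\end{equation}
This is equivalent to $\mu(\lambda+\epsilon)\ge\beta'q_0+\epsilon/3$, i.e., $3\mu\ge1-P$. The right-hand side of Eq.~\eqref{eq:low} increases with $\mu$, and that of Eq.~\eqref{eq:up} decreases. Inserting $3\mu=1-P$ proves Eq.~\eqref{eq:corridor}.

\section{Continuous and Pulsed Ground-State Protocols}
\label{app:pulsed}

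Consider an arbitrary GS drive and an excitation rate $r(t)\le r$. We treat the optical cycle as instantaneous. This describes stationary driving, as well as conventional sequences in which the singlet empties before each MW pulse.

For a GS state $\rho$, let $z=(3\rho_{00}-1)/2$. The decay curve is $\Sth+zD$, and
\begin{equation}
\tr\rho^2=\tfrac13+\tfrac23z^2+\tfrac12(\rho_{++}-\rho_{--})^2+\sum_{i\ne j}|\rho_{ij}|^2 .
\end{equation}
The MW cannot increase $\tr\rho^2$. Pumping and relaxation damp the last two terms and contribute $r(t)(\beta q_1-\beta'q_0-\lambda z)-z/T_1$ to $\dot z$. Since $1/T_1\ge\epsilon\,r(t)$,
\begin{equation}
\frac{d}{dt}\tr\rho^2\le\tfrac43(\lambda+\epsilon)\,r(t)\,z(P-z).
\end{equation}
The purity is bounded, so long-time averages weighted by $r(t)$ obey $\langle z^2\rangle\le Pm$, where $m=\langle z\rangle$. It follows that $0\le m\le P$, which proves the statement on continuous driving.

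For any demodulation function with $\langle\phi\rangle=0$ and $\langle\phi^2\rangle=1$,
\begin{equation}
\langle\phi z\rangle^2\le\langle z^2\rangle-m^2\le m(P-m)\le P^2/4 .
\end{equation}
Slow on/off saturation attains $P^2/4$. Thus $\pi$ pulses give no advantage when the noise is set by the background.

To include NV shot noise, let $\phi=\pm1$ divide the dose into two equal halves, as in Eq.~\eqref{eq:SNR}. Put $y_0=\Sth+b$, $y_1=\Soff+b$, and $y=y_0+mD$. The signal is $2MA\langle\phi z\rangle\int wD\,dt$, and its variance is $2MA\int w^2y\,dt$. Cauchy--Schwarz and maximization over $y$ give
\begin{align}
\frac{\text{SNR}^2}{MA}&\le2\int\frac{(y-y_0)(y_1-y)}{y}\,dt\nonumber\\
&\le\int2\left(\sqrt{y_1}-\sqrt{y_0}\right)^2dt .
\end{align}
The last integrand exceeds that of $J[\Sth]$ by the factor $1+[(\sqrt{y_1}-\sqrt{y_0})/(\sqrt{y_1}+\sqrt{y_0})]^2$. Since $y_1\le3y_0$, this is at most $1+(2-\sqrt3)^2<1.072$.

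\section{Strong-Background Limit}
\label{app:BG}

For $t\to\infty$ we have $\Soff e^{\Gamma_0t}\to a_0=(1+2P)/3$. Let $0\le\Son\le\Soff$ with $\Son e^{\Gamma_0t}\to a_1$. Set $g=1/\tau_\text{BG}-\Gamma_0>\Gamma_0$, define $t_B$ by $2Be^{-gt_B}=1$, and substitute $t=t_B+s$ in Eq.~\eqref{eq:J}. The integrand of $e^{\Gamma_0t_B}J$ is bounded by $e^{-\Gamma_0s}/(a_0+e^{-gs})$, which is integrable on the real line. By dominated convergence, as $B\to\infty$,
\begin{equation}
e^{\Gamma_0t_B}J\to\int_{-\infty}^{\infty}\frac{(a_0-a_1)^2e^{-\Gamma_0s}}{a_0+a_1+e^{-gs}}\,ds .
\end{equation}
A shift of $s$ shows that the limit is proportional to $(a_0-a_1)^2(a_0+a_1)^{\nu-1}$, with $\nu=\Gamma_0/g$. GS saturation has $a_1=1/3$. Every $W>0$ has $a_1=0$, as does $\Son=0$. The ratio of the two values is Eq.~\eqref{eq:strongBG}.

\section{Comparison with a Static Magnetic Field}
\label{app:field}

Consider a field at an angle $\theta$ to the NV axis, strong enough to dominate both zero-field splittings. The GS and ES then share eigenstates, with $m_S=0$ weights $c_i=(\cos^2\theta,\frac12\sin^2\theta,\frac12\sin^2\theta)$ and ES decay rates $k_i=\Gamma_1-\Delta c_i$ \cite{Tetienne2012}. The stationary populations are
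\begin{equation}
\frac{[\beta'+(\beta-\beta')c_i]\,q+\epsilon/3}{1-\gamma/k_i+\epsilon},
\end{equation}
with $q$ the mean singlet probability. They increase with $c_i$, so $S\ge\frac13\sum_ie^{-k_it}\ge\Smix$. The last inequality is strict for $t>0$ unless $\cos^2\theta=1/3$.

To second order in $\Delta t$, the middle expression is $\Smix+\ell^2G$, where $\ell=(3\cos^2\theta-1)/2$. The orientation average of $\ell^2$ is $1/5$. For weak polarization and to this order, the field therefore yields the signal $\frac45G$, and complete mixing is faster by $25/16$. Intermediate fields obey the general bound of Eq.~\eqref{eq:corridor}.

\section{Strong Laser Pulses}
\label{app:sat}

For arbitrary $p$, let $U(t)$ be the probability that an excited center has not yet returned to the GS. In the steady state, the fraction $Y$ excited per pulse satisfies $Y=p[1-Y\sum_{n\ge1}U(n/f_\text{L})]$. From $\dot U=-\gamma S-(U-S)/\tau_\text{S}$ we obtain
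\begin{equation}
U=e^{-t/\tau_\text{S}}-\left(\gamma-\frac1{\tau_\text{S}}\right)\int_0^te^{-(t-t')/\tau_\text{S}}S(t')\,dt' .
\end{equation}
The NV center has $\gamma\tau_\text{S}>1$ \cite{Robledo2011}. A pointwise smaller $S$ thus gives a larger $U$ and a smaller $Y$. The ordering $\Smix\le S_W\le\Sth\le\Soff$ therefore carries over to the detected curves, which are proportional to $YS$. Mixing improves the SNR at every pulse energy, although the factor in Eq.~\eqref{eq:main} is established only for weak excitation.

\end{document}
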